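\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dG}{d\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\spec}{\mathop{\rm spec}}

\begin{document}

\title{Sharp threshold for the Fano blockade by a quantum condensate
in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An atom is scattered by the exact $N$-boson bound state of a
one-dimensional lattice with attraction $\gamma$ on a single site.
Linearized mean-field theory predicts total reflection at a Fano
resonance whenever $\gamma N>2$. We prove that in the full quantum
problem, for large $N$ at fixed $\gamma N$, this blockade has a sharp
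threshold at $\gamma N=14/5$. Above it, the transmission vanishes
exactly at finite $N$. Below it, apart from a discrete set of couplings,
the minimum of the transmission amplitude is lifted to
$\cL/N+O(N^{-2})$, with an explicit constant $\cL>0$.
\end{abstract}

\maketitle

Mirrors and switches for single atoms are basic elements of matter-wave
circuits, and optical lattices offer several ways to build them
\cite{morsch,micheli}. One way uses a small Bose-Einstein condensate
(BEC) as the mirror and a Fano resonance \cite{fano} to cancel the
transmitted wave. Such a mirror consists of atoms identical to the one
it reflects, and a collision can excite it or knock atoms out of it. It
is therefore not evident that a cancellation found for classical waves
survives in the quantum problem.

Total reflection of linear waves by a discrete breather was explained as
a Fano resonance in Ref.~\cite{flach}. Vicencio, Brand and Flach
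\cite{vbf} then solved the Bogoliubov equations for a BEC bound to one
attractive lattice site, and found a transmission zero for every such
condensate. Related resonances were later obtained, again from
linearized field equations, in waveguide arrays \cite{naether} and
lattice superfluids \cite{nakayama}; see Ref.~\cite{rmp} for a review.
Quantum treatments have addressed a distinguishable probe coupled to a
double well \cite{hunn}, wave packets hitting an empty interaction zone
\cite{barbiero}, and many-boson bound states of impurities \cite{shi}.
Rigorous expansions around Bogoliubov theory are available for low-lying
eigenstates \cite{lnss,bps}. To our knowledge, the fate of the
transmission zero in the many-body problem has remained open.

In this Letter we determine it for large but finite atom number $N$,
with $\gamma N$ fixed. We prove that the amplitude of Ref.~\cite{vbf} is
correct up to $O(1/N)$ away from channel thresholds
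[Eq.~(\ref{limit})]. For $\gamma N>14/5$ quantum fluctuations only shift
its zero, and the BEC is a perfect mirror [Eq.~(\ref{mirror})]. For
$2<\gamma N<14/5$, outside a discrete set, the zero is removed by decay
into two quasiparticles, the process introduced by Beliaev
\cite{beliaev}, and we obtain the residual transmission
[Eqs.~(\ref{leak}) and (\ref{L})]. The proof combines the excitation
space of Ref.~\cite{lnss} and an expansion like that of Ref.~\cite{bps}
with a complex deformation \cite{abc}, which we control uniformly in $N$.

The model is the Bose-Hubbard chain
\begin{equation}
H=-\sum_n(a_{n+1}^\dagger a_n+a_n^\dagger a_{n+1})
-\frac{\gamma}{2}\,n_0(n_0-1),
\label{H}
\end{equation}
with $n_0=a_0^\dagger a_0$. We write the hopping term as $\dG(h)$, where
$\dG$ denotes second quantization, and set
\[
\lambda=\gamma N>2,\qquad g=\sqrt{\lambda^2-4},\qquad p=g/\lambda .
\]
Constants below may depend on $\lambda$ but not on $N$. The mean-field
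BEC has chemical potential $-\lambda$ and a fraction $p$ of its atoms on
site $0$. An incident atom has energy $E=-2\cos k$, $0<k<\pi$, and hence
excitation energy $z=E+\lambda$. Let $\kappa(z)=\sqrt{(\lambda+z)^2-4}$,
with $\kappa\sim z$ at infinity, so that $\kappa(-z-i0)=-2i\sin k$. The
transmission found in Ref.~\cite{vbf} is $|t_B|^2$, where
\begin{equation}
t_B(E)=\frac{2i\sin k}{2i\sin k+2g+g^2/[\kappa(z)-2g]} .
\label{tB}
\end{equation}
Its only zero inside the band is simple and lies at $\kappa=2g$:
\begin{equation}
z_L=E_L+\lambda=2\sqrt{\lambda^2-3}-\lambda .
\label{zL}
\end{equation}
The slope $t_B'(E_L)$ is purely imaginary.

We begin with the exact counterpart of $t_B$. Odd orbitals do not feel
the interaction, so let $H_M$ describe $M$ atoms in even orbitals, with
lowest energy $\cE_M$. We show below that for large $N$ and
$N-1\le M\le N+2$ it has a simple ground state $\Phi_M$ with a gap
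$\Delta_M>0$. Being positive, $\Phi_M$ is also the ground state when odd
orbitals are admitted. For $\im E>0$ define, as expectation values in
$\Phi_N$,
\begin{equation}
G_{nm}=\Big\langle a_n\frac{1}{E+\cE_N-H}a_m^\dagger\Big\rangle
-\Big\langle a_m^\dagger\frac{1}{E-\cE_N+H}a_n\Big\rangle .
\label{G}
\end{equation}
For $n\ne0$ we have $[a_n,H]=(ha)_n$, so $G_{nm}$ obeys the free
equation in each index away from site $0$. Hence
$G_{nm}=e^{ik(n-m)}G$ for $m\le0\le n$, where $G=G_{00}$. Since
$\cE_N\le\cE_{N-1}-2$, the second term of (\ref{G}) is real inside the
band and square summable in $n$. At large distances only the first term
remains. It propagates an atom from $m$ to $n$ and leaves the BEC in
$\Phi_N$. Dividing by the free propagator gives the elastic transmission
amplitude
\begin{equation}
t_N(E)=2i\sin k\;G(E+i0),
\label{t}
\end{equation}
as for a magnetic impurity \cite{langreth}. Odd waves are free, so the
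elastic reflection amplitude is $t_N-1$. The probability of inelastic
scattering is therefore $2(\re t_N-|t_N|^2)$.

This probability vanishes when the atom cannot excite the BEC.
Precisely, if $G(E+i0)$ exists and is finite, then
\begin{equation}
\re t_N=|t_N|^2\quad\text{for}\quad E+2<\Delta_N .
\label{unit}
\end{equation}
To prove this, fix $N$, put $\cE=E+\cE_N$, and let $\eta\downarrow0$ in
\[
\Psi=\sqrt\eta\,(\cE+i\eta-H)^{-1}a_0^\dagger\Phi_N,\qquad
u_n=\langle\Phi_N,a_n\Psi\rangle .
\]
We have $\|\Psi\|^2\to-\im G$ and $(H-\cE)\Psi\to0$. Any weak limit of
$\Psi$ lies in the kernel of $H-\cE$. The component of $\Psi$ in that
kernel scales as $\eta^{-1/2}$ and must vanish, so $\Psi\to0$ weakly. By
(\ref{G}), $u_n=\sqrt\eta\,Ge^{ik|n|}+o(1)$ in $\ell^2$, with
$\im k\simeq\eta/(2\sin k)$. Thus $u\to0$ weakly, $(h-E)u\to0$, and
$\|u\|^2\to2\sin k\,|G|^2$. The one-body density matrix of $\Phi_N$ is
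compact, so $a(u)\Phi_N\to0$. The remainder
$\chi=\Psi-a^\dagger(u)\Phi_N$ therefore satisfies
\[
\|\chi\|^2\to-\im G-2\sin k\,|G|^2 .
\]
It also tends weakly to zero, and $(H-\cE)\chi\to0$ because $u_0\to0$.

Now consider the vectors $\chi_n=a_n\chi$. Up to errors that vanish in
$\ell^2$, they are orthogonal to $\Phi_N$ and solve
$(H_N-\cE)\chi_n=\chi_{n+1}+\chi_{n-1}$ for $n\ne0$. Take the scalar
product with $J_n^2\chi_n$, where $J_n=\min(|n|/R,1)$, and sum over $n$.
Using $h\ge-2$ and $\|[h,J]\|\le2/R$ we obtain
\[
(\Delta_N-2-E)\sum_nJ_n^2\|\chi_n\|^2\le O(1/R)+o(1).
\]
The sum is at least $\|\chi\|^2-o(1)$, since only finitely many
configurations have all atoms at $|n|<R$. As $R$ is arbitrary,
$\chi\to0$, which is (\ref{unit}).

Next we describe the condensate. Let $\Pi$ project on site $0$. The
operator $h-g\Pi+\lambda$ has the mean-field orbital as its zero mode.
Call $\omega$ its restriction to the even orbitals orthogonal to that
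mode, and $v$ the projection of site $0$ on them. Solving this rank-one
problem gives
\begin{equation}
y(z)\equiv\frac{g}{\kappa(z)-g}
=\frac{gp}{z}+g\langle v,(\omega+z)^{-1}v\rangle .
\label{y}
\end{equation}
We may thus work in $L^2(0,\pi)$, with
\[
\omega(q)=\lambda-2\cos q,\qquad
v(q)=\frac{2\sin q}{\sqrt{\pi(4\sin^2q+g^2)}} .
\]
Let $\hat c_q$ annihilate these excitations, let $\cN$ count them, and
put $c=\int v(q)\hat c_q\,dq$ and $X=c+c^\dagger$. Following
Ref.~\cite{lnss}, we identify the $M$-atom space with the part
$\cN\le M$ of their Fock space. On it $a_0$ acts as
$A_M=\sqrt{p(M-\cN)}+c$. With $\eps=N^{-1/2}$, completing the square in
$n_0=A_M^\dagger A_M$ gives $H_M=K_M-\lambda M$, up to a constant
independent of $M$, where
\begin{align}
K_M&=\dG(\omega)-\tfrac{\lambda}{2}Y_M^2,\qquad
Y_M=\eps(n_0-pN-\tfrac12),\label{KM}\\
Y_M&=\sqrt p\,X+\eps\big[c^\dagger c+p(M-N-\cN)-\tfrac12\big]+\dots
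\label{Y}
\end{align}
For $\cN>M$ we set $A_M=Y_M=0$.

Although the interaction is attractive, there are constants $C_1,C_2>0$
such that, for large $N$,
\begin{equation}
K_M\ge C_1\cN-C_2 .
\label{coer}
\end{equation}
Indeed, $h-g'\Pi\ge-\sqrt{4+g'^2}$ for every $g'\ge0$. Optimizing $g'$
shows that an orbital with weight $s$ on site $0$ has
$\langle h\rangle\ge-2\sqrt{1-s^2}$. Therefore
\[
\langle h-g\Pi+\lambda\rangle\ge
\frac{\lambda^2(s-p)^2}{\lambda-gs+2\sqrt{1-s^2}}\ge\alpha(s-p)^2,
\]
where $\alpha=\lambda^2/(\lambda+2)$. Replacing the parabola by any of
its tangents gives a one-body operator inequality. Its second
quantization reads
\[
\dG(\omega)\ge\frac{\alpha}{M}\big[(n_0-pM)^2-(n_0-x)^2\big]
\]
for every real $x$. Multiply this from the left and right by
$j((n_0-x)/\sqrt M)$, with $j$ real, smooth, supported in $[-1,1]$ and
$\int j^2=1$, and integrate over $dx/\sqrt M$. On the left-hand side only
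the hopping to and from site $0$ changes. It has norm $O(M)$ and acquires
the factor $\int j(s)j(s+M^{-1/2})ds=1-O(1/M)$. Hence
$\dG(\omega)\ge\alpha(n_0-pM)^2/M-O(1)$. Since $\alpha>\lambda/2$ and
$\omega\ge\lambda-2$, Eq.~(\ref{coer}) follows.

The leading part of $K_M$ is the Bogoliubov Hamiltonian
$K=\dG(\omega)-\frac g2X^2$. It describes oscillators with frequency
operator
\[
W=\big(\omega^2-2g\,|\omega^{1/2}v\rangle\langle\omega^{1/2}v|\big)^{1/2}.
\]
By (\ref{y}), the determinant of this rank-one perturbation is
\begin{equation}
D(z)=1-2g\Big\langle v,\frac{\omega}{\omega^2-z^2}v\Big\rangle
=1-y(z)-y(-z).
\label{D}
\end{equation}
It has $D(0)=p^2>0$, so $W$ is positive. It decreases on
$[0,\lambda-2]$, has $\im D(z+i0)<0$ inside the band
$(\lambda-2,\lambda+2)$, and exceeds $1$ above it. At the lower edge
$D=(2\kappa-3g)/(\kappa-g)$ with $\kappa^2=4\lambda(\lambda-2)$, which is
negative exactly when $\lambda<18/7$. In that case $W$ has one internal
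mode $\omega_i$ below the band. Otherwise it has none, and its lowest
frequency is $\lambda-2$.

The quasiparticle operators are
\[
\beta=U_+\hat c+U_-\hat c^\dagger,\quad
2U_\pm=W^{\frac12}\omega^{-\frac12}\pm W^{-\frac12}\omega^{\frac12}.
\]
The Cauchy formula for the square root shows that $W-\omega$, and hence
$U_-$, is of trace class. The transformation is therefore unitarily
implemented and preserves the domains of all powers of $\cN$ (see, e.g.,
Ref.~\cite{bps}). We have $K=e+\beta^\dagger W\beta$, with a ground state
$\phi$ that contains only even values of $\cN$. Moreover
$X=\beta(f)+\beta^\dagger(f)$, where $f=W^{-1/2}\omega^{1/2}v$. The
rank-one resolvent formula determines the spectral measure $\mu$ of $W$
in the vector $f$:
\begin{equation}
\frac1{D(z)}=1+g\int d\mu(s)\Big[\frac1{s-z}+\frac1{s+z}\Big].
\label{mu}
\end{equation}
Thus $\mu$ has the positive density $\im D(s+i0)^{-1}/(\pi g)$ inside the
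band, and weight $1/|gD'(\omega_i)|$ at the internal mode, if present.
We denote by $\cT$ the discrete set of channel thresholds. It consists of
all combinations of $\lambda-2$, $\lambda+2$ and, if present, $\omega_i$
with nonnegative integer coefficients.

To expand $G$ inside the continuum, we change variables by
$q\to q_\theta=q+\theta\sin q$. For small real $\theta$ this is a unitary
map which commutes with $\cN$. It replaces $\omega$ by $\omega(q_\theta)$
and $v$ by $(1+\theta\cos q)^{1/2}v(q_\theta)$. We continue all operators
analytically to $|\theta|\le\tau$, with $\tau$ small and independent of
$N$. Scalar products of real vectors continue to a bilinear form
$(\cdot,\cdot)$. The adjoint of each deformed Hamiltonian is its complex
conjugate, so every point of its spectrum has approximate eigenvectors.
We claim that, for $\theta=-i\tau$,
\begin{equation}
\spec[K(\theta)-e]\subset\{\im z<0\}\cup\cT .
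\label{spec}
\end{equation}

The curve $\omega(q_\theta)$ lies below the real axis except at its ends
$\lambda\pm2$. At all other points with $\im z\ge0$ and $\re z>0$, the
deformed determinant equals $D(z+i0)$ by Cauchy's theorem. So
$\spec W_\theta$ meets the closed upper half-plane only at
$\lambda\pm2$ and $\omega_i$. Its real part has a positive lower bound.

Let $\cF_s$ be the space with norm $\|\psi\|_s=\|(\cN+1)^{s/2}\psi\|$.
The operator $K(\theta)$ is a small, relatively bounded perturbation of
$K$ on $\cF_2$. Its eigenvalue $e$ stays simple and does not move, since
it is constant for real $\theta$. If $P_\theta$ is the eigenprojection,
then
\[
\|\psi\|_1\le C\big(\|\beta_\theta\psi\|+\|P_\theta\psi\|\big),
\]
where $\beta_\theta\psi$ is regarded as a vector in $L^2\otimes\cF_0$.
This is clear for $\theta=0$ and persists for small $\tau$ by
continuity. Now let $\psi_l$ be normalized approximate eigenvectors of
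$K(\theta)-e$ at $z\ne0$. Then $P_\theta\psi_l\to0$, so
$\beta_\theta\psi_l$ stays away from zero. The relation
$\beta_\theta K(\theta)=[W_\theta+K(\theta)]\beta_\theta$ gives
$[W_\theta+K(\theta)-e-z]\beta_\theta\psi_l\to0$ in
$L^2\otimes\cF_{-1}$. An inverse of the bracket would, by duality, be
bounded from $L^2\otimes\cF_{-2}$ to $L^2\otimes\cF_0$, so none exists.
As $W_\theta$ is bounded and acts on the other tensor factor,
$z\in\spec W_\theta+\spec[K(\theta)-e]$. Each repetition of this step
lowers the real part by at least a fixed amount, and the spectrum is
bounded on the left. Hence $z$ is a finite sum of points of
$\spec W_\theta$, which proves (\ref{spec}).

We now pass to finite $N$. Say that an operator has order $r$ if it maps
$\cF_{s+r}$ to $\cF_s$ for every $s$, with bounds independent of $N$.
Then $Y_M$ has order $1$ and $K_M$ has order $2$. Taylor expansion of the
square roots gives series in $\eps$ for $K_M$ and $\eps A_M$. Their $l$th
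remainders are $\eps^l$ times operators of order $l+2$ and $l$,
respectively. This includes the region $\cN>N/2$, where $\eps\sqrt{\cN}$
is bounded below. In both series the coefficient of $\eps^l$ changes
$\cN$ by an amount with the parity of $l$.

The difference $K_M(\theta)-K_M(0)$ is $O(\tau)$ and of order $2$, so
(\ref{coer}) persists for the real part of $K_M(\theta)$. Conjugation by
$(\cN+1)^{s/2}$ alters $K_M(\theta)$ by an operator of order $0$, because
$K_M$ changes $\cN$ by at most two. Suppressing $\theta$, we obtain for
bounded $z$
\begin{equation}
\|\psi\|_{s+1}\le C_s\big(\|(K_M-z)\psi\|_{s-1}+\|\psi\|_s\big).
\label{apriori}
\end{equation}
Let $z$ lie in a compact subset of the resolvent set of $K$. By duality
and interpolation, $(K-z)^{-1}$ maps $\cF_{-1}$ to $\cF_1$. Since $K_M-K$
is $\eps$ times an operator of order $3$,
\[
\|\psi\|_1\le C\|(K_M-z)\psi\|_0+C\eps\|\psi\|_2 .
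\]
Inserting this in (\ref{apriori}) with $s=1$ gives
$\|\psi\|_2\le C\|(K_M-z)\psi\|_0$ for large $N$. Thus $(K_M-z)^{-1}$
exists, and by (\ref{apriori}) it is uniformly bounded on every $\cF_s$
with $s\ge0$. By the resolvent identity it converges in norm to
$(K-z)^{-1}$, which inherits these bounds. Iterating that identity
expands it to any order in $\eps$ on vectors in $\bigcap_s\cF_s$.

At $\theta=0$, norm convergence and (\ref{coer}) show that $K_M$ has a
simple lowest eigenvalue $e_M$, with
\begin{equation}
\Delta_M\ge\min\spec W-o(1).
\label{gap}
\end{equation}
A contour integral around $e$ shows that $\Phi_M$ is analytic in $\theta$
and has an asymptotic series in $\eps$ in every $\cF_s$. The $l$th
coefficient has $\cN$-parity $(-1)^l$. Odd orders therefore drop out of
scalar products, and $e_M=e+O(\eps^2)$. All error terms below hold in
these norms, also after deformation. Identities between coefficients need
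only be checked at $\theta=0$, since they extend by analyticity.

We need the dependence of $\Phi_M$ on $M$. Put $b=\sqrt{pN}$, so that
$g=\gamma b^2$. By (\ref{Y}), $M$ enters $K_M$ at first order only through
$-(M-N)gpX/b$. At second order it enters linearly, apart from a
multiple of the identity. The terms $\eps(M-N)$ and $\eps^2(M-N)^2$ of
$\Phi_M$ are hence those of the ground state of $K-(M-N)gpX/b$. This is
the coherent state $e^{(M-N)\Lambda/b}\phi$, with
$\Lambda=gp[\beta^\dagger(W^{-1}f)-\beta(W^{-1}f)]$. Consequently
\begin{align}
\Phi_{M+1}-\Phi_M&=b^{-1}\Lambda\phi+O(\eps^2),\label{d1}\\
\Phi_{N+2}-2\Phi_{N+1}+\Phi_N&=b^{-2}\Lambda^2\phi+O(\eps^3).\label{d2}
\end{align}
Define $B=c+\Lambda$. Commuting $\hat c_q$ with $K$ gives
$[K-e+\omega(q)]\hat c_q\phi=gv(q)X\phi$. Together with (\ref{y}) and
$B+B^\dagger=X$, this yields
\begin{equation}
B=\beta^\dagger\big(y(W)f\big)+\beta\big([1-y(W)]f\big).
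\label{B}
\end{equation}

We can now evaluate $G$. Let $\xi_+$ and $\xi_-$ be the parts of
$a_0^\dagger\Phi_N$ and $a_0\Phi_N$ orthogonal to $\Phi_{N+1}$ and
$\Phi_{N-1}$. By (\ref{d1}), $\xi_+=B^\dagger\phi+O(\eps)$ and
$\xi_-=B\phi+O(\eps)$. With $\tilde K_M=K_M-e_M$ and
$d_\pm=\pm(e_{N\pm1}-e_N)=O(\eps^2)$, Eq.~(\ref{G}) becomes
\begin{align}
G={}&\frac{\rho_1z+\rho_0}{(z-d_+)(z-d_-)}
+\Big(\xi_+,\frac1{z-d_+-\tilde K_{N+1}}\xi_+\Big)\nonumber\\
&-\Big(\xi_-,\frac1{z-d_-+\tilde K_{N-1}}\xi_-\Big).
\label{split}
\end{align}
The first term collects the two ground-state poles. Its real
coefficients are fixed by the commutation relations, which give
\[
G=E^{-1}-2\gamma\langle n_0\rangle E^{-2}+O(E^{-3})
\]
at large $E$, with $\gamma\langle n_0\rangle=g+O(\eps^2)$. Comparing
powers of $1/z$ shows that $\rho_0$ and $\rho_1$ converge, with errors
$O(\eps^2)$.

The second term of (\ref{split}) is independent of $\theta$ when $\re z$
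is large and negative. Set $\theta=-i\tau$ there, and continue in $z$
through the upper half-plane. By (\ref{spec}) and the resolvent bounds,
for large $N$ we reach a fixed neighborhood of any real $z\notin\cT$. The
third term is regular for $\re z>0$ without deformation. By parity,
$G=G_\infty+O(\eps^2)$, where
\[
G_\infty=\frac{\bar\rho_1z+\bar\rho_0}{z^2}
+\int d\mu(s)\Big[\frac{[1-y(s)]^2}{z-s}-\frac{y(s)^2}{z+s}\Big].
\]
On the other hand, $G_B=t_B/(2i\sin k)$ satisfies
\[
gG_B=1-y(z)-\frac{[1-y(z)]^2}{D(z)}=-y(-z)-\frac{y(-z)^2}{D(z)} .
\]
Use the first form for $\re z\ge0$ and the second for $\re z\le0$. By
(\ref{mu}), $G_\infty-G_B$ is analytic except for at most a double pole
at $z=0$. Both functions equal $E^{-1}-2gE^{-2}+O(E^{-3})$ at infinity,
so they coincide. We have proved that
\begin{equation}
t_N(E)=t_B(E)+O(1/N)
\label{limit}
\end{equation}
on every closed interval $I\subset(-2,2)$ on which $E+\lambda\notin\cT$.
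For large $N$, $t_N$ is analytic and (\ref{limit}) holds uniformly in a
fixed complex neighborhood of $I$.

Whether the zero survives depends on the position of $z_L$ among the
thresholds. From (\ref{zL}) we find
$\lambda-2<z_L<\min\{\lambda,3(\lambda-2)\}$, and
\begin{equation}
z_L<2(\lambda-2)\iff(\lambda-2)(5\lambda-14)>0 .
\label{thr}
\end{equation}
Hence $z_L\notin\cT$ for all $\lambda\ge18/7$ other than $14/5$. For
$\lambda<18/7$ we must exclude the solutions of
$z_L=l\omega_i+m(\lambda-2)$ with integers $l,m\ge0$. Both sides are
analytic in $\lambda$. They are not identical, because as
$\lambda\uparrow18/7$ they tend to $(2\sqrt{177}-18)/7$ and to the
rational number $4(l+m)/7$. Locally only finitely many pairs $(l,m)$
matter, so these exceptional couplings can accumulate only at
$\lambda=2$. From now on $z_L\notin\cT$, and $I$ is any interval as above
with $E_L$ in its interior. By (\ref{limit}), $\im t_N$ changes sign at a
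real energy $E_*=E_L+O(1/N)$, where $t_N=O(1/N)$.

Suppose first that $\lambda>14/5$. There is no internal mode, and
(\ref{gap}) and (\ref{thr}) give $E_*+2<\Delta_N$ for large $N$. Since
$t_N(E_*)$ is real, Eq.~(\ref{unit}) allows only the values $0$ and $1$,
and $t_N(E_*)$ is small. Thus, {\it for every $\lambda>14/5$ and all
sufficiently large $N$,}
\begin{equation}
t_N(E_*)=0,\qquad E_*=E_L+O(1/N).
\label{mirror}
\end{equation}
By Rouch\'e's theorem this zero is simple and is the only one in $I$. At
$E_*$ the atom is reflected with probability one, and the BEC is left in
its ground state.

Suppose now that $\lambda<14/5$. We compute $\re t_N$ in a window
$E-E_L=O(1/N)$. The local mode of Ref.~\cite{vbf} has the profile
$w^{|n|}$, with $w=\sqrt{1+g^2}-g$. The corresponding operator
$a_w=\sum_nw^{|n|}a_n$ obeys exactly
\[
[a_w,H]=-(\lambda+z_L)a_w+(2g-\gamma n_0)a_0 .
\]
Apply this to $\Phi_{N+2}$, and let $Q$ project away from $\Phi_{N+1}$.
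With $\xi_0=g^{-1}Qa_w\Phi_{N+2}$ and $z'=z_L+e_{N+2}-e_{N+1}$, we get
\begin{align}
\xi_+&=(\tilde K_{N+1}-z')\xi_0+\zeta,\label{xi}\\
\zeta&=Q\Big[a_0^\dagger\Phi_N+a_0\Phi_{N+2}
-\frac{n_0-b^2}{b^2}\,a_0\Phi_{N+2}\Big].\nonumber
\end{align}
The part of $w^{|n|}$ orthogonal to the condensate is $gv/(\omega+z_L)$,
which is analytic in $q$. Hence $\xi_0$ can be deformed and expanded like
$\xi_-$, and is $O(1)$.

To expand $\zeta$, write $A_{N+1}=b+\delta$, with $\delta=c+O(\eps)$.
Then $n_0-b^2=b(\delta+\delta^\dagger)+\delta^\dagger\delta$ and
$A_{N+2}=A_{N+1}+p/(2b)+O(\eps^3)$. Up to multiples of $\Phi_{N+1}$ and
errors $O(\eps^2)$, Eqs.~(\ref{d1}) and (\ref{d2}) give
\begin{align*}
a_0^\dagger\Phi_N+a_0\Phi_{N+2}\simeq{}&(\delta+\delta^\dagger)\Phi_{N+1}\\
&+b^{-1}[\Lambda^2+(c-c^\dagger)\Lambda]\phi,\\
\frac{n_0-b^2}{b^2}\,a_0\Phi_{N+2}\simeq{}&(\delta+\delta^\dagger)\Phi_{N+1}\\
&+b^{-1}[c^\dagger c+XB]\phi .
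\end{align*}
The terms of order one cancel, which is the Fano interference. The
operator $c^\dagger c-(c-c^\dagger)\Lambda-\Lambda^2$ equals
$B^\dagger B$ up to a constant. What remains is therefore
$\zeta=-\zeta_2/b+O(\eps^2)$, where $\zeta_2$ is the two-quasiparticle
part of $(2B^\dagger B+B^2)\phi$. By (\ref{B}), $\zeta_2$ is
$\beta^\dagger(f)^2\phi$ multiplied by the following function of the two
quasiparticle energies:
\begin{align}
F(s,s')&=y(s)+y(s')-y(s)y(s')\nonumber\\
&=\frac{g\,[\kappa(s)+\kappa(s')-3g]}{[\kappa(s)-g][\kappa(s')-g]} .
\label{F}
\end{align}

Only the second term of (\ref{split}) contributes to $\re t_N$. Put
$x=z-d_+$, so that $x-z'=O(\eps^2)$ in our window. By (\ref{xi}),
$\xi_+=(\tilde K_{N+1}-x)\xi_0+\psi$ with
$\psi=\zeta+(x-z')\xi_0=-\zeta_2/b+O(\eps^2)$. The factor
$\tilde K_{N+1}-x$ cancels the resolvent and produces only real terms in
$G$. Thus
\[
\re t_N=2\sin k\,\im\big(\psi,(\tilde K_{N+1}-x-i0)^{-1}\psi\big).
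\]
We expand this at $\theta=-i\tau$. The leading term is
$2\pi\sin k_L/b^2$ times the spectral density of $\zeta_2$ at $z_L$,
where $E_L=-2\cos k_L$. The term of order $\eps^3$ vanishes by parity. So
$\re t_N=\cL/N+O(N^{-2})$ throughout the window, with $\cL$ given below.
The imaginary part vanishes at $E_*$. If the window is a large enough
multiple of $1/N$, Eq.~(\ref{limit}) gives $|t_N|>2\cL/N$ on the rest of
$I$. Hence, {\it for every nonexceptional $\lambda\in(2,14/5)$,}
\begin{equation}
\min_{E\in I}|t_N(E)|=\frac{\cL}{N}+O(N^{-2}),
\label{leak}
\end{equation}
\begin{multline}
\cL=\frac{4\pi\lambda\sin k_L}{g}\iint d\mu(s)\,d\mu(s')\\
\times F(s,s')^2\,\delta(s+s'-z_L).
\label{L}
\end{multline}

It remains to show that $\cL$ cannot vanish by accident. The function
$\kappa$ is increasing and strictly concave on $[0,\infty)$, with
$\kappa(0)=g$ and $\kappa(z_L)=2g$. For positive $s,s'$ with $s+s'=z_L$
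it follows that
\[
\kappa(s)+\kappa(s')>\kappa(0)+\kappa(z_L)=3g ,
\]
so $F>0$ on the whole energy shell. By (\ref{thr}), $z_L/2$ lies inside
the band, where $\mu$ has positive density. Therefore $\cL>0$, and for
large $N$ there is no transmission zero in $I$.

At the bottom of the dip the elastic transmission is $\cL^2/N^2$ and the
inelastic probability is $2\cL/N$, to leading order. The incident atom
ejects a second atom from the BEC or, for $\lambda<18/7$, may instead
excite the internal mode. As $\lambda\uparrow14/5$, the square-root edge
of $\mu$ makes $\cL$ vanish in proportion to $(14/5-\lambda)^2$. In the
variables of Ref.~\cite{vbf} the threshold is $g=4\sqrt6/5\approx1.96$,
and the perfect mirror can be tuned over $-6/5<E_L<0$. The three examples
of that work, $g=0.36$, $0.6$ and $0.9$, all lie below the threshold. Our
proof gives no numerical value for the smallest admissible $N$. It also
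does not cover the exceptional couplings, $\lambda=14/5$ itself, or
energies that approach a channel threshold as $N$ grows.

To conclude, the Fano blockade by a localized BEC is an exact property of
the many-body problem at large finite $N$ when $\gamma N>14/5$. For
weaker binding the same resonance leaks, by an amount that we have
determined to leading order in $1/N$. Nothing singular happens to the
Bogoliubov transmission (\ref{tB}) at this coupling. The onset of atom
ejection at the reflection resonance would therefore be a signature of
interactions between the quasiparticles of the mirror.

\begin{thebibliography}{99}
\bibitem{morsch} O. Morsch and M. Oberthaler, Rev. Mod. Phys. {\bf 78},
179 (2006).
\bibitem{micheli} A. Micheli, A. J. Daley, D. Jaksch, and P. Zoller,
Phys. Rev. Lett. {\bf 93}, 140408 (2004).
\bibitem{fano} U. Fano, Phys. Rev. {\bf 124}, 1866 (1961).
\bibitem{flach} S. Flach, A. E. Miroshnichenko, V. Fleurov, and
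M. V. Fistul, Phys. Rev. Lett. {\bf 90}, 084101 (2003).
\bibitem{vbf} R. A. Vicencio, J. Brand, and S. Flach, Phys. Rev. Lett.
{\bf 98}, 184102 (2007); arXiv:nlin/0609032.
\bibitem{naether} U. Naether {\it et al.}, Opt. Lett. {\bf 34}, 2721
(2009); arXiv:0906.1160.
\bibitem{nakayama} T. Nakayama, I. Danshita, T. Nikuni, and S. Tsuchiya,
Phys. Rev. A {\bf 92}, 043610 (2015); arXiv:1503.01516.
\bibitem{rmp} A. E. Miroshnichenko, S. Flach, and Yu. S. Kivshar,
Rev. Mod. Phys. {\bf 82}, 2257 (2010).
\bibitem{hunn} S. Hunn, M. Hiller, T. Kottos, D. Cohen, and
A. Buchleitner, arXiv:1203.0390.
\bibitem{barbiero} L. Barbiero, B. A. Malomed, and L. Salasnich,
arXiv:1512.06874.
\bibitem{shi} T. Shi, Y.-H. Wu, A. Gonz\'alez-Tudela, and J. I. Cirac,
Phys. Rev. X {\bf 6}, 021027 (2016).
\bibitem{lnss} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej,
Commun. Pure Appl. Math. {\bf 68}, 413 (2015).
\bibitem{bps} L. Bo{\ss}mann, S. Petrat, and R. Seiringer, Forum Math.
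Sigma {\bf 9}, e28 (2021); arXiv:2006.09825.
\bibitem{beliaev} S. T. Beliaev, Sov. Phys. JETP {\bf 7}, 299 (1958).
For recent work on the homogeneous gas see J. Derezi\'nski and
L. Pettinari, arXiv:2602.07701.
\bibitem{abc} J. Aguilar and J. M. Combes, Commun. Math. Phys. {\bf 22},
269 (1971); E. Balslev and J. M. Combes, {\it ibid.} {\bf 22}, 280
(1971).
\bibitem{langreth} D. C. Langreth, Phys. Rev. {\bf 150}, 516 (1966);
G. Zar\'and, L. Borda, J. von Delft, and N. Andrei, Phys. Rev. Lett.
{\bf 93}, 107204 (2004).
\end{thebibliography}

\end{document}
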